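\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\ls{\lesssim} \def\gs{\gtrsim}
\def\la{\langle} \def\ra{\rangle}
\def\R{\mathbb{R}} \def\C{\mathbb{C}} \def\Z{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\lmed}{\lambda_{\mathrm{med}}}
\newcommand{\lmax}{\lambda_{\max}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of scattering for Dirac-Klein-Gordon]{A short proof
of global well-posedness and scattering for the massive
Dirac-Klein-Gordon system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bejenaru and Herr
that small solutions of the three-dimensional Dirac-Klein-Gordon system
with non-resonant masses are global and scatter, at every subcritical
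regularity. The solutions are localized neither in angle nor in
modulation, and one argument covers all frequency interactions.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

In Yukawa's picture of the nuclear force, nucleons interact by exchanging
mesons, see \cite{BjDr}. The corresponding classical field equations form
the Dirac-Klein-Gordon system
\begin{equation}\label{DKG}
\left\{\begin{aligned}
&(-i\gamma^\mu\partial_\mu+M)\psi=\phi\psi,\\
&(\partial_t^2-\Delta+m^2)\phi=\psi^\dag\gamma^0\psi
\end{aligned}\right.
\end{equation}
for $\psi:\R^{1+3}\to\C^4$ and $\phi:\R^{1+3}\to\R$, with $\dag$ standing
for the Hermitian adjoint. About the $4\times4$ Dirac matrices we only
need to know that they anticommute pairwise, that $\gamma^0$ is Hermitian
with square $I$, and that $\gamma^1,\gamma^2,\gamma^3$ are anti-Hermitian
with square $-I$. We prescribe
\begin{equation}\label{eq:data}
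(\psi,\phi,\partial_t\phi)(0)=(\psi_0,\phi_0,\phi_1)\in\mathcal H^\eps,
\end{equation}
where
\[
\mathcal H^\eps:=H^\eps(\R^3;\C^4)\times H^{\frac12+\eps}(\R^3;\R)
\times H^{-\frac12+\eps}(\R^3;\R).
\]
The scaling of the massless system makes $\eps=0$ critical. The masses are
assumed to satisfy $0<m<2M$, as those of the pion and the nucleon do.

The first global solutions of \eqref{DKG} were smooth, and were found by
Chadam and Glassey \cite{ChGl} and by Bachelot \cite{Ba}. For rough data,
the local results of Beals and B\'ezard \cite{BeBe} and of Bournaveas
\cite{Bo} were extended to all $\eps>0$ by D'Ancona, Foschi and Selberg
\cite{DaFoSe}, who uncovered the full null structure of the system. Wang
\cite{Wa} obtained small global solutions in a critical Besov space with
one angular derivative. Bejenaru and Herr \cite{BH} proved small data
scattering in $\mathcal H^\eps$ for all $\eps>0$. Candy and Herr
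\cite{CH1} reached $\eps=0$ under an assumption of angular regularity, and
they also treated resonant masses. See \cite{BB} for the problem in two
dimensions and \cite{Bor} for a recent account of the literature.

The purpose of this paper is to give a simpler proof of the theorem of
Bejenaru and Herr \cite[Theorem 1.1]{BH}, which we state as follows.

\begin{thm}\label{thm:main}
For every $\eps>0$ and all masses $0<m<2M$ there is $\delta>0$ with the
following property. If
$\|(\psi_0,\phi_0,\phi_1)\|_{\mathcal H^\eps}\leq\delta$, then
\eqref{DKG}--\eqref{eq:data} has a global solution with
$(\psi,\phi,\partial_t\phi)\in C(\R;\mathcal H^\eps)$. It is unique in the
resolution space of Section \ref{sect:fs}, and it is a Lipschitz function
of the data, uniformly in time. Moreover, there are solutions
$(\psi^{\pm\infty},\phi^{\pm\infty})$ of the free Dirac and Klein-Gordon
equations such that
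\[
\lim_{t\to\pm\infty}\big\|(\psi,\phi,\partial_t\phi)(t)
-(\psi^{\pm\infty},\phi^{\pm\infty},\partial_t\phi^{\pm\infty})(t)
\big\|_{\mathcal H^\eps}=0.
\]
\end{thm}

The theorem comes down to an estimate for
$\int\phi\,\psi_2^\dag\gamma^0\psi_1\,dxdt$, in which both the absence of
resonances and the null structure must be used. In \cite{BH} the former is
exploited by localizing each factor in modulation, and the latter by
cutting the spinors into angular sectors whose width depends on the
modulation. The resolution spaces there contain Strichartz norms localized
to cubes and sectors of all sizes, and the modulation projections have to
be bounded on them. The estimate is then checked in cases, according to
the position of the lowest frequency, the position and size of the highest
modulation, and the signs. A second proof is contained in the work of
Candy and Herr \cite{CH2}, which aims at finer estimates. It uses the space
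$V^2$ of functions of bounded quadratic variation, an auxiliary modulation
norm, and bilinear restriction estimates.

We work with the $V^2$ norm alone, and we replace the two localizations by
two symmetries of this norm. The first is translation in time along the
free flow. A translation by $h$ multiplies the symbol of the trilinear
form by $e^{-ih\Phi}$, where $\Phi$ is the resonance function, but it
changes each factor only by $O(h^{1/2})$ in $L^2_{t,x}$. This gives a
bound for the form with symbol $1-e^{-ih\Phi}$. The second symmetry is the
action of unimodular Fourier multipliers. The null form is a linear
function of the difference $\nu$ of two unit vectors in $\R^4$, one for
each spinor, so any factor $e^{i(a\Phi+b\cdot\nu)}$ can be inserted into
the symbol for free. By Fourier inversion, so can any bump function of
$(\Phi,\nu)$, at any scale. The null form is a sum of logarithmically many
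symbols obtained in this way, see \eqref{eq:key}, and the estimate follows
for all frequencies and signs at once. The only dispersive input is one
$L^4_{t,x}$ estimate, which is proved by Plancherel's theorem, without
stationary phase.

What is new is this treatment of the trilinear form; the ingredients are
known. The first order system and the null structure come from
\cite{DaFoSe,BH}. Lemma \ref{lem:res} is a variant of the resonance bounds
of \cite{BH}, which have precursors in \cite{DeFa,S12}. Strichartz
estimates on cubes are due to Klainerman and Tataru \cite{KT99}, see
\cite{S08} for the $L^4$ case, and we prove ours by the convolution method
of \cite{KM}. The facts about $V^2$ and their proofs go back to
\cite{KT,HHK}. The use of $V^2$ as a resolution space for \eqref{DKG} was
suggested in \cite[Remark 4.2]{BH} and carried out, along with $L^4_{t,x}$
bounds, in \cite{CH1,CH2}. Separating variables by Fourier expansion of a
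symbol is a device of Coifman and Meyer \cite{CM}, and comparing a function
with its translate is the classical way to bound its Fourier coefficients
\cite{Zy}. Everything we need from these sources is proved below.

The algebraic part of the argument is in Section \ref{sect:red} and the
linear theory is in Section \ref{sect:fs}. Section \ref{sect:nl} contains
the trilinear estimate and the proof of Theorem \ref{thm:main}.

\section{Reductions}\label{sect:red}

\subsection{Notation}
The constants implicit in $\ls$, $\gs$ and $\approx$ depend only on $M$,
$m$ and $\eps$. We write $\la\xi\ra_m=(m^2+|\xi|^2)^{1/2}$,
$\la\xi\ra=\la\xi\ra_1$ and $D=-i\nabla$. A hat denotes the Fourier
transform in $x$ only.

The letters $\lambda$ and $\mu$ stand for numbers in $\{1,2,4,\dots\}$.
All frequency projections are sharp: $P_\lambda$ is the Fourier projection
to $\{\lambda\leq\la\xi\ra<2\lambda\}$, and $P_Q$ is the Fourier
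projection to a cube $Q$. The entries of a triple
$(\lambda_0,\lambda_1,\lambda_2)$, in increasing order, are denoted by
$\lmin,\lmed,\lmax$. If there are frequencies with
\begin{equation}\label{eq:freq}
\xi_0+\xi_1=\xi_2,\qquad \lambda_j\leq\la\xi_j\ra<2\lambda_j
\quad(j=0,1,2),
\end{equation}
then $\lmax\leq4\lmed$. Triples satisfying this inequality are called
\emph{admissible}.

\subsection{The first order system and its null structure}
\label{subsect:setup}
Let $\beta=\gamma^0$, and let
\[
H(\xi)=\beta(\xi\cdot\gamma+M),\qquad \gamma=(\gamma^1,\gamma^2,\gamma^3).
\]
This matrix is Hermitian and $H(\xi)^2=\la\xi\ra_M^2I$. Hence
$\Pi_\pm(\xi)=\frac12(I\pm H(\xi)/\la\xi\ra_M)$ are the orthogonal
projections onto its eigenspaces, with eigenvalues $\pm\la\xi\ra_M$. In
terms of $\phi_+=\phi+i\la D\ra_m^{-1}\partial_t\phi$, the system
\eqref{DKG} reads
\begin{equation}\label{DKGf}
\left\{\begin{aligned}
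&(-i\partial_t+H(D))\psi=(\operatorname{Re}\phi_+)\beta\psi,\\
&(-i\partial_t+\la D\ra_m)\phi_+=\la D\ra_m^{-1}(\psi^\dag\beta\psi).
\end{aligned}\right.
\end{equation}
Conversely, given a solution of \eqref{DKGf}, put
$\phi=\operatorname{Re}\phi_+$. As $\psi^\dag\beta\psi$ is real, the
imaginary part of the second equation says that
$\partial_t\phi=\la D\ra_m\operatorname{Im}\phi_+$, and then its real part
is the second equation of \eqref{DKG}. Free solutions correspond to free
solutions in the same way, and the norm of $\mathcal H^\eps$ is equivalent
to the norm of $(\psi,\phi_+)$ in $H^\eps\times H^{\frac12+\eps}$. It is
therefore enough to study \eqref{DKGf}.

Fix signs $s_1,s_2\in\{+,-\}$. For $\xi_0+\xi_1=\xi_2$ define
\[
\tau_0=\la\xi_0\ra_m,\qquad \tau_1=s_1\la\xi_1\ra_M,\qquad
\tau_2=s_2\la\xi_2\ra_M,
\]
and consider the two unit vectors in $\R^4$
\[
n_1=\frac{(\xi_1,M)}{\tau_1},\qquad n_2=\frac{(\xi_2,-M)}{\tau_2}.
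\]
The interaction is governed by the quantities
\begin{equation}\label{eq:phinu}
\Phi=\tau_0+\tau_1-\tau_2,\qquad \nu=n_1-n_2.
\end{equation}
It will be essential that each term in \eqref{eq:phinu} depends on only
one of the three frequencies. For $y=(y',y_4)\in\R^3\times\R$ let
$\Gamma(y)=\frac12(y'\cdot\gamma+y_4I)$. The null structure is the
following identity.

\begin{lem}\label{lem:null}
If $z_j\in\C^4$ and $z_j=\Pi_{s_j}(\xi_j)z_j$ for $j=1,2$, then
$z_2^\dag\beta z_1=z_2^\dag\Gamma(\nu)z_1$.
\end{lem}

\begin{proof}
We have $\beta H(\xi_1)=2\tau_1\Gamma(n_1)$ and
$H(\xi_2)\beta=-2\tau_2\Gamma(n_2)$. Since $H(\xi_j)z_j=\tau_jz_j$, the
number $z_2^\dag\beta z_1$ equals both $2z_2^\dag\Gamma(n_1)z_1$ and
$-2z_2^\dag\Gamma(n_2)z_1$. Take the average.
\end{proof}

\subsection{Resonance analysis}
The condition $0<m<2M$ enters through the next lemma.

\begin{lem}\label{lem:res}
For all signs $s_1,s_2$ and all frequencies satisfying \eqref{eq:freq},
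\begin{equation}\label{eq:nu}
|\nu|^2\ls\frac{|\Phi|}{\min(\lambda_1,\lambda_2)},
\end{equation}
and
\begin{equation}\label{eq:range}
\lmin^{-1}\ls|\Phi|\ls\lmin\qquad\text{or}\qquad|\Phi|\approx\lmax.
\end{equation}
\end{lem}

\begin{proof}
Consider the Lorentz invariant
\[
q=(\tau_1-\tau_2)^2-|\xi_0|^2=2M^2-2\tau_1\tau_2+2\xi_1\cdot\xi_2 .
\]
From the first expression, and from the second one together with
$|\nu|^2=2-2n_1\cdot n_2$, we read off
\[
q-m^2=\Phi(\Phi-2\tau_0),\qquad 4M^2-q=\tau_1\tau_2|\nu|^2.
\]
If $s_1=s_2$, then $|\tau_1-\tau_2|\leq|\xi_0|$, so $q\leq0$. If
$s_1\neq s_2$, then $\tau_1\tau_2<0$, so $q\geq4M^2$. Thus $q$ lies
outside the open interval $(0,4M^2)$, which contains $m^2$. It follows
that $1+|4M^2-q|\ls|q-m^2|$, that is,
\begin{equation}\label{eq:master}
1+\lambda_1\lambda_2|\nu|^2\ls|\Phi|\,|\Phi-2\tau_0|.
\end{equation}
This proves \eqref{eq:nu}, because
$|\Phi-2\tau_0|\ls\max(\lambda_1,\lambda_2)$.

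Next we show that $|\Phi|\gs\lmin^{-1}$. By \eqref{eq:master} we have
$1\ls|\Phi|(|\Phi|+\lambda_0)$, so $|\Phi|\gs\lambda_0^{-1}$. This
suffices if $\frac12\leq|\tau_1/\tau_2|\leq2$, since then
$\lambda_0\approx\lmin$. Otherwise the last component
$M(\tau_1^{-1}+\tau_2^{-1})$ of $\nu$ has modulus
$\gs\min(\lambda_1,\lambda_2)^{-1}$, and \eqref{eq:nu} gives in addition
$|\Phi|\gs\min(\lambda_1,\lambda_2)^{-1}$.

Finally, let $\{i,j,k\}=\{0,1,2\}$ with $\lambda_i=\lmin$. Then
$|\tau_i|\approx\lmin$, $|\tau_j|\approx|\tau_k|\approx\lmax$, and
$\big||\tau_j|-|\tau_k|\big|\leq|\xi_i|+|M-m|\ls\lmin$. So, up to an error
$O(\lmin)$, the number $|\Phi|$ equals $0$ or $|\tau_j|+|\tau_k|$. Hence
$|\Phi|\ls\lmin$ or $|\Phi|\approx\lmax$.
\end{proof}

\section{Function spaces and linear estimates}\label{sect:fs}

In this section $\omega$ is either the matrix symbol $H$ or one of the
\emph{scalar symbols} $\pm\la\cdot\ra_m$, $\pm\la\cdot\ra_M$. We begin with
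the Strichartz estimate on cubes.

\begin{lem}\label{lem:str}
Let $\omega$ be a scalar symbol, let $Q$ be a cube of side $\mu$, and let
$f=P_QP_\lambda f\in L^2(\R^3;\C)$. Then
\[
\|e^{-it\omega(D)}f\|_{L^4(\R^{1+3})}\ls(\mu\lambda)^{\frac14}\|f\|_{L^2}.
\]
\end{lem}

\begin{proof}
The sign and the value of the mass play no role, so let
$u=e^{-it\la D\ra_m}f$. Fix $\xi\neq0$, and put $E=\la\eta\ra_m$,
$E'=\la\xi-\eta\ra_m$ and $F(\eta)=\hat f(\eta)\hat f(\xi-\eta)$. If
$(r,\vartheta,z)$ are cylindrical coordinates for $\eta$ with axis $\xi$,
then
\[
E^2=m^2+r^2+z^2,\qquad E'^2=m^2+r^2+(z-|\xi|)^2.
\]
Hence $(E,E')$ determines $(r,z)$, and $EE'\,dEdE'=|\xi|\,r\,drdz$. In the
variables $\tau=E+E'$ and $\sigma=E-E'$ we get
\[
\widehat{u^2}(t,\xi)=c\int e^{-it(E+E')}F\,d\eta
=c\int e^{-it\tau}\Big(\iint FJ\,d\sigma d\vartheta\Big)d\tau,
\]
where $J=EE'/(2|\xi|)\leq\tau^2/|\xi|$. Where $F\neq0$, we have
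$\tau\ls\lambda$ and $\eta,\xi-\eta\in Q$, so that
\[
|\sigma|\tau=|E^2-E'^2|=|(\eta-(\xi-\eta))\cdot\xi|\leq\sqrt3\,\mu|\xi|.
\]
Therefore, for each $\tau$,
\[
\iint_{F\neq0}J\,d\sigma d\vartheta\ls\mu\lambda.
\]
By Plancherel's theorem in $t$ and the Cauchy-Schwarz inequality in
$(\sigma,\vartheta)$,
\[
\int|\widehat{u^2}(t,\xi)|^2dt
\ls\mu\lambda\int|\hat f(\eta)|^2|\hat f(\xi-\eta)|^2d\eta .
\]
Integration in $\xi$ gives $\|u^2\|_{L^2}^2\ls\mu\lambda\|f\|_{L^2}^4$.
\end{proof}

Let $\mathcal Q_\mu$ be the tiling of $\R^3$ by the cubes
$\mu(k+[0,1)^3)$, $k\in\Z^3$, and set
\[
\|f\|_{Z_\mu}=\Big(\sum_{Q\in\mathcal Q_\mu}
\|P_Qf\|_{L^4(\R^3)}^2\Big)^{\frac12}.
\]
By the Hausdorff-Young and H\"older inequalities,
$\|f\|_{Z_\mu}\ls\mu^{3/4}\|f\|_{L^2}$. For scalar $\omega$, Minkowski's
inequality, Lemma \ref{lem:str} and orthogonality yield
\begin{equation}\label{eq:str}
\|e^{-it\omega(D)}P_\lambda f\|_{L^4_tZ_\mu}
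\ls(\mu\lambda)^{\frac14}\|f\|_{L^2}.
\end{equation}

The \emph{profile} of $u:\R\to L^2(\R^3)$ is
$u^\sharp(t)=e^{it\omega(D)}u(t)$. Let $V^2_\omega$ be the space of
right-continuous $u$ for which
\[
\|u\|_{V^2_\omega}=\sup_t\|u(t)\|_{L^2}
+\sup_{t_0<\dots<t_K}\Big(\sum_{k=1}^K
\|u^\sharp(t_k)-u^\sharp(t_{k-1})\|_{L^2}^2\Big)^{\frac12}
\]
is finite. We call the second term the \emph{variation} of $u^\sharp$, and
we write $V^2_m$ if $\omega=\la\cdot\ra_m$. Translation along the free flow
is defined by
\[
T_hu(t)=e^{-ih\omega(D)}u(t-h),\qquad\text{so that}\qquad
(T_hu)^\sharp(t)=u^\sharp(t-h).
\]

\begin{lem}\label{lem:V}
Let $u\in V^2_\omega$ and $h>0$.

{\rm i)} $T_h$ is an isometry of $V^2_\omega$. If the symbol $p$ commutes
with $\omega$, then
$\|p(D)u\|_{V^2_\omega}\leq\|p\|_{L^\infty}\|u\|_{V^2_\omega}$.

{\rm ii)} $\|u-T_hu\|_{L^2(\R^{1+3})}\leq h^{\frac12}\|u\|_{V^2_\omega}$.

{\rm iii)} If $\omega$ is scalar and $u=P_\lambda u$, then
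$\|u\|_{L^4_tZ_\mu}\ls(\mu\lambda)^{\frac14}\|u\|_{V^2_\omega}$.
\end{lem}

\begin{proof}
Part i) is clear from the definition. For ii), observe that
\[
\|u-T_hu\|_{L^2}^2=\int_0^h\sum_{k\in\Z}
\|u^\sharp(t+kh)-u^\sharp(t+(k-1)h)\|_{L^2}^2\,dt
\leq h\|u\|_{V^2_\omega}^2.
\]

For iii), let $\|u\|_{V^2_\omega}=1$ and let $w(t)$ be the square of the
variation of $u^\sharp$ on $(-\infty,t]$. Then $0\leq w\leq1$, and
$\|u^\sharp(t)-u^\sharp(t')\|_{L^2}^2\leq w(t)-w(t')$ for $t'<t$. For
$l\geq0$, the sets $\{t:k\leq4^lw(t)<k+1\}$, $k\in\Z$, divide $\R$ into at
most $4^l+1$ intervals, some of which may be points. These partitions are
nested. On each such interval let $u_l$ be the free wave which agrees with
$u$ at one chosen point of the interval, and put $u_{-1}=0$. Then
$\sup_t\|u(t)-u_l(t)\|_{L^2}\leq2^{-l}$. On each interval of the $l$-th
partition, $u_l-u_{l-1}$ is thus a free wave in the range of $P_\lambda$
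with $L^2$ norm at most $3\cdot2^{-l}$. Adding the fourth powers of
\eqref{eq:str} over the intervals, we find
\[
\|u_l-u_{l-1}\|_{L^4_tZ_\mu}\ls(\mu\lambda)^{\frac14}\,4^{\frac l4}2^{-l}
=(\mu\lambda)^{\frac14}2^{-\frac l2}.
\]
As $u_l(t)\to u(t)$ in $Z_\mu$ for every $t$, summation in $l$ gives iii).
\end{proof}

For $F\in C(\R;H^{-2})$, the solution of $(-i\partial_t+\omega(D))u=F$
with $u(0)=0$ is
\[
\mathcal I_\omega F(t)=i\int_0^te^{-i(t-t')\omega(D)}F(t')\,dt'.
\]
Again we write $\mathcal I_m$ if $\omega=\la\cdot\ra_m$.

\begin{lem}\label{lem:lin}
For $F\in C(\R;H^{-2})$ we have
\[
\|P_\lambda\mathcal I_\omega F\|_{V^2_\omega}
\leq6\sup_v\Big|\int v^\dag F\,dxdt\Big|,
\]
where $v=P_\lambda v$ has compact support in time and
$\|v\|_{V^2_\omega}\leq1$.
\end{lem}

\begin{proof}
Call the supremum $A$ and let $u=P_\lambda\mathcal I_\omega F$. Given
$t_0<\dots<t_K$, put $d_k=u^\sharp(t_k)-u^\sharp(t_{k-1})$,
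$R^2=\sum_k\|d_k\|_{L^2}^2$ and
\[
v(t)=\sum_{k=1}^K\mathbf 1_{[t_{k-1},t_k)}(t)\,e^{-it\omega(D)}d_k.
\]
An increasing sequence of times enters and leaves each step of $v^\sharp$
at most once. So the variation of $v^\sharp$ is at most $2R$, and
$\|v\|_{V^2_\omega}\leq3R$. Now $R^2=|\int v^\dag F\,dxdt|\leq3RA$. Hence
the variation of $u^\sharp$ is at most $3A$. Since $u(0)=0$, so is
$\sup_t\|u(t)\|_{L^2}$.
\end{proof}

The resolution space $\mathbf S^\eps$ consists of all
$U=(\psi,\phi_+)\in C(\R;H^\eps\times H^{\frac12+\eps})$ such that
$\|U\|_{\mathbf S^\eps}^2=\sum_\lambda\|U\|_\lambda^2$ is finite, where
\[
\|U\|_\lambda=\lambda^\eps\|P_\lambda\psi\|_{V^2_H}
+\lambda^{\frac12+\eps}\|P_\lambda\phi_+\|_{V^2_m}.
\]
This norm dominates that of $L^\infty_t(H^\eps\times H^{\frac12+\eps})$
and is lower semicontinuous under pointwise convergence in $t$, so
$\mathbf S^\eps$ is complete. Whenever
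$\sum_\lambda\|U\|_\lambda^2<\infty$, the series $\sum_\lambda P_\lambda U$
converges in $H^\eps\times H^{\frac12+\eps}$ uniformly in time. The norm of
a free solution is comparable to that of its initial data.

\section{Nonlinear estimates and the proof of the theorem}\label{sect:nl}

\subsection{The estimate for dyadic pieces}
In this subsection one of the three functions is always assumed to have
compact support in time. All integrals then converge absolutely. We first
measure the effect of $T_h$ on a product.

\begin{lem}\label{lem:shift}
For $j=0,1,2$ let $\omega_j$ be a scalar symbol and let
$u_j=P_{\lambda_j}u_j\in V^2_{\omega_j}$ be complex-valued. Then, for
$h>0$,
\[
\Big|\int\big(u_0u_1\overline{u_2}
-T_hu_0\,T_hu_1\,\overline{T_hu_2}\big)\,dxdt\Big|
\ls(h\lmin\lmax)^{\frac12}\prod_{j=0}^2\|u_j\|_{V^2_{\omega_j}},
\]
where $T_hu_j$ is formed with the symbol $\omega_j$.
\end{lem}

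\begin{proof}
Let $\mu=\lmin$. For $f_j=P_{\lambda_j}f_j\in L^2(\R^3)$ and each
$i\in\{0,1,2\}$,
\begin{equation}\label{eq:holder}
\Big|\int f_0f_1\overline{f_2}\,dx\Big|
\ls\|f_i\|_{L^2}\prod_{j\neq i}\|f_j\|_{Z_\mu}.
\end{equation}
To see this, expand each $f_j$ into the pieces $P_{Q_j}f_j$ with
$Q_j\in\mathcal Q_\mu$. Only triples in which $Q_0+Q_1$ meets $Q_2$
contribute. The factor of lowest frequency occupies $O(1)$ cubes. Once its
cube is fixed, each of the other two cubes determines the remaining one up
to $O(1)$ choices. H\"older's inequality with exponents $2,4,4$ and the
Cauchy-Schwarz inequality in the cubes now give \eqref{eq:holder}.

The integrand in the lemma equals
\[
(u_0-T_hu_0)u_1\overline{u_2}+T_hu_0\,(u_1-T_hu_1)\overline{u_2}
+T_hu_0\,T_hu_1\,\overline{(u_2-T_hu_2)}.
\]
In each term we use \eqref{eq:holder} and H\"older's inequality in time,
with the difference in $L^2_{t,x}$ and the other two factors in
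$L^4_tZ_\mu$. By Lemma \ref{lem:V}, the difference contributes $h^{1/2}$
and each of the other factors at most $C(\lmin\lmax)^{1/4}$.
\end{proof}

We come to the main estimate.

\begin{pro}\label{pro:tri}
Let $\phi=P_{\lambda_0}\phi\in V^2_m$ be complex-valued, and let
$\psi_j=P_{\lambda_j}\psi_j\in V^2_H$ for $j=1,2$. Then
\begin{equation}\label{eq:tri}
\Big|\int\phi\,\psi_2^\dag\beta\psi_1\,dxdt\Big|
\ls\lambda_0^{\frac12}\log(2\lmin)\,
\|\phi\|_{V^2_m}\|\psi_1\|_{V^2_H}\|\psi_2\|_{V^2_H}.
\end{equation}
The same bound holds with $\overline\phi$ in place of $\phi$ in the
integral. Both integrals vanish unless $(\lambda_0,\lambda_1,\lambda_2)$
is admissible.
\end{pro}

\begin{proof}
The last claim follows from \eqref{eq:freq}. The claim about
$\overline\phi$ follows from \eqref{eq:tri} by complex conjugation, which
exchanges $\psi_1$ and $\psi_2$.

To prove \eqref{eq:tri} we may assume, by Lemma \ref{lem:V} i), that
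$\psi_j=\Pi_{s_j}(D)\psi_j$ for some signs $s_1,s_2$. The $V^2_H$ norm of
$\psi_j$ is then its $V^2_\omega$ norm for the scalar symbol
$\omega=s_j\la\cdot\ra_M$. We normalize the three norms to be $1$. For a
bounded matrix-valued symbol $p(\xi_1,\xi_2)$ let
\[
\Lambda[p]=\int\hat\phi(t,\xi_0)\,\hat\psi_2(t,\xi_2)^\dag\,
p(\xi_1,\xi_2)\,\hat\psi_1(t,\xi_1)\,d\xi_1d\xi_2dt,
\]
where $\xi_0=\xi_2-\xi_1$. The integral in \eqref{eq:tri} is a constant
multiple of $\Lambda[\beta]$, and $\Lambda[\beta]=\Lambda[\Gamma(\nu)]$ by
Lemma \ref{lem:null}.

\medskip
{\it Step 1: Model symbols.} For all $h>0$, $a\in\R$, $b\in\R^4$ and all
constant matrices $A$ we claim that
\begin{equation}\label{eq:model}
\big|\Lambda\big[(1-e^{-ih\Phi})\,e^{i(a\Phi+b\cdot\nu)}A\big]\big|
\ls(h\lmin\lmax)^{\frac12}|A|.
\end{equation}
If we apply $T_h$ to all three functions and substitute $t+h$ for $t$,
then $\Lambda[A]$ turns into $\Lambda[e^{-ih\Phi}A]$. So for $a=0$ and
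$b=0$ the claim is Lemma \ref{lem:shift}, applied to $\phi$ and the
components of $\psi_1,\psi_2$. In general, by \eqref{eq:phinu},
\[
e^{i(a\Phi+b\cdot\nu)}=e^{ia\tau_0}\cdot e^{i(a\tau_1+b\cdot n_1)}\cdot
\overline{e^{i(a\tau_2+b\cdot n_2)}}.
\]
The three factors are unimodular functions of $\xi_0$, $\xi_1$ and $\xi_2$
respectively. We absorb them into $\phi$, $\psi_1$ and $\psi_2$, whose
norms do not change by Lemma \ref{lem:V} i). This proves \eqref{eq:model}.

\medskip
{\it Step 2: The null form as a superposition of model symbols.} Fix a
smooth function $\rho$ supported in $\{\frac12\leq|r|\leq2\}$ such that
$\sum_{L\in2^\Z}\rho(r/L)=1$ for $r\neq0$. Fix $\chi\in C_c^\infty(\R^4)$
with $\chi=1$ on the closed unit ball. Since $1-e^{-ir}$ has no zero on the
support of $\rho$, the matrix-valued function
\[
G(r,y)=\frac{\rho(r)}{1-e^{-ir}}\,\chi(y)\Gamma(y)
\]
belongs to $C_c^\infty(\R\times\R^4)$. Hence
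$G(r,y)=\int e^{i(ar+b\cdot y)}g(a,b)\,dadb$ with a fixed integrable
matrix-valued function $g$.

Consider frequencies as in \eqref{eq:freq}. By \eqref{eq:range} we have
$\Phi\neq0$, and $\rho(\Phi/L)$ vanishes for all $L$ outside a set
$\mathcal L\subset2^\Z$ which depends only on the $\lambda_j$ and has
$O(\log(2\lmin))$ elements. By \eqref{eq:nu} there is a constant $C$ such
that $\rho(\Phi/L)\neq0$ implies
\[
|\nu|\leq\theta_L:=C\Big(\frac{L}{\min(\lambda_1,\lambda_2)}\Big)^{\frac12}.
\]
As $\Gamma$ is linear, it follows that
\begin{equation}\label{eq:key}
\Gamma(\nu)=\sum_{L\in\mathcal L}\rho\Big(\frac\Phi L\Big)\Gamma(\nu)
=\sum_{L\in\mathcal L}\theta_L\,(1-e^{-i\Phi/L})\,
G\Big(\frac\Phi L,\frac\nu{\theta_L}\Big).
\end{equation}
We insert the Fourier representation of $G$ and use \eqref{eq:model} with
$h=1/L$. The result is
\[
|\Lambda[\Gamma(\nu)]|
\ls\|g\|_{L^1}\sum_{L\in\mathcal L}\theta_L
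\Big(\frac{\lmin\lmax}{L}\Big)^{\frac12}
\ls\log(2\lmin)\Big(\frac{\lmin\lmax}{\min(\lambda_1,\lambda_2)}
\Big)^{\frac12}.
\]
In an admissible triple, one of the numbers $\lambda_0$ and
$\min(\lambda_1,\lambda_2)$ equals $\lmin$ and the other is comparable to
$\lmax$. So the last quotient is comparable to $\lambda_0$, and
\eqref{eq:tri} is proved.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsect:proof}
For $U=(\psi,\phi_+)$ and $U'=(\psi',\phi_+')$ in $\mathbf S^\eps$ define
the real-bilinear expression
\[
B(U,U')=\Big(\mathcal I_H\big[(\operatorname{Re}\phi_+)\beta\psi'\big],\;
\la D\ra_m^{-1}\mathcal I_m\big[\psi^\dag\beta\psi'\big]\Big).
\]
The products lie in $C(\R;L^1)\subset C(\R;H^{-2})$, and their expansions
into products of dyadic pieces converge in $L^\infty_tL^1_x$. If
$U_{\mathrm{lin}}$ is the free solution with the given data, the Cauchy
problem for \eqref{DKGf} is equivalent to
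\begin{equation}\label{eq:fix}
U=U_{\mathrm{lin}}+B(U,U).
\end{equation}

\medskip
{\it The bilinear estimate.} We apply Lemma \ref{lem:lin} to both
components of $B(U,U')$, expand $U$ and $U'$ dyadically, and use
Proposition \ref{pro:tri}. In the first component the factor
$\lambda_0^{1/2}$ is absorbed by the extra half derivative of $\phi_+$. In
the second component $\lambda_0$ is the output frequency, and
$\la D\ra_m^{-1}$ compensates for this factor and for the extra half
derivative in the norm. In both cases we get
\[
\|B(U,U')\|_\lambda\ls\sum_{\lambda',\lambda''}\log(2\mu)
\Big(\frac{\lambda}{\lambda'\lambda''}\Big)^{\eps}
\|U\|_{\lambda'}\|U'\|_{\lambda''},
\]
where $(\lambda,\lambda',\lambda'')$ is admissible and $\mu$ is its
smallest entry. Since $\lambda\ls\max(\lambda',\lambda'')$, we have
$\lambda/(\lambda'\lambda'')\ls\mu^{-1}$. Multiply by a nonnegative
sequence $(c_\lambda)$ of $\ell^2$ norm $1$ and sum over $\lambda$. For
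fixed $\mu$ the two larger frequencies are comparable, so we can sum over
them by the Cauchy-Schwarz inequality. What remains is
$\sum_\mu\mu^{-\eps}\log(2\mu)<\infty$. Hence
\begin{equation}\label{eq:bil}
\|B(U,U')\|_{\mathbf S^\eps}
\leq C_0\|U\|_{\mathbf S^\eps}\|U'\|_{\mathbf S^\eps}.
\end{equation}
The dyadic pieces of $B(U,U')$ are continuous in time and their sum
converges uniformly, so $B(U,U')\in\mathbf S^\eps$.

\medskip
{\it Existence and dependence on the data.} Let $R=1/(4C_0)$ and choose
$\delta$ so small that $\|U_{\mathrm{lin}}\|_{\mathbf S^\eps}\leq R/2$. By
\eqref{eq:bil}, the right hand side of \eqref{eq:fix} maps the closed ball
of radius $R$ in $\mathbf S^\eps$ into itself, with Lipschitz constant
$\frac12$. So there is exactly one solution $U$ in this ball. The solutions
for two sets of data satisfy
$\|U-U'\|_{\mathbf S^\eps}\leq
2\|U_{\mathrm{lin}}-U'_{\mathrm{lin}}\|_{\mathbf S^\eps}$.

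\medskip
{\it Scattering.} The profile of each $P_\lambda U$ has finite variation,
so it satisfies the Cauchy criterion as $t\to\pm\infty$. Because
$\sum_\lambda P_\lambda U$ converges uniformly in time, the profile
$(e^{itH(D)}\psi(t),e^{it\la D\ra_m}\phi_+(t))$ has limits in
$H^\eps\times H^{\frac12+\eps}$ as $t\to\pm\infty$. These limits are the
initial data of the required free solutions.

\medskip
{\it Uniqueness outside the ball.} Let $U'\in\mathbf S^\eps$ be a solution
of any size with the same data as $U$. The set of times at which $U$ and
$U'$ agree is closed and contains $0$. We show that it is open. The
equation and the norm are invariant under time translations, so it is
enough to work near $t=0$. We treat $J=[0,\eta]$; the interval $[-\eta,0]$
is handled in the same way.

Let $U_J$ be the function which equals $U$ on $J$ and is continued as a
free solution on either side. This operation does not increase the norms
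$\|\cdot\|_\lambda$. The difference $W=U_J-U'_J$ satisfies
$W=(B(U_J,W)+B(W,U'_J))_J$, so
\begin{equation}\label{eq:uniq}
\|W\|_{\mathbf S^\eps}
\leq C_0\big(R+\|U'_J\|_{\mathbf S^\eps}\big)\|W\|_{\mathbf S^\eps}.
\end{equation}
Let $w(t',t)$ be the squared variation on $[t',t]$ of the profile of a
component of $P_\lambda U'$. Then $w(0,\eta)\leq w(0,1)-w(\eta,1)$. This
tends to $0$ with $\eta$: by continuity, moving the first point of a fixed
partition of $[0,1]$ from $0$ to $\eta$ changes its sum by $o(1)$. Since
$U'(0)=U(0)$, dominated convergence in $\lambda$ gives
$\limsup_{\eta\to0}\|U'_J\|_{\mathbf S^\eps}\leq\|U\|_{\mathbf S^\eps}
\leq R$. As $2C_0R=\frac12$, \eqref{eq:uniq} forces $W=0$ for small $\eta$.

By Subsection \ref{subsect:setup}, these conclusions carry over from
\eqref{DKGf} to \eqref{DKG}. \qed

\end{document}
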